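\documentclass[twocolumn,floatfix]{revtex4}
\usepackage{amsmath}

\begin{document}

\title{A Sharp Bound on Dihadron Suppression by Elastic Energy Loss}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Energy loss that grows linearly with pathlength is thought to be ruled out by hard dihadron correlations, on the evidence of simulations of a few loss distributions in a few media. We derive an inequality that covers all loss distributions and all media within a leading-parton description. It bounds the pair suppression factor from below in terms of $R_{AA}$, an index $1\le\eta\le2$ for the hardness of the collisions, and the variance of the difference between near-side and away-side attenuation. No better bound in these variables exists. For linear pathlength dependence in a Bjorken expansion, the variance obeys a sum rule valid for any size and shape of the medium. For a hard-sphere Glauber medium formed by 0.17 fm/$c$ and one parton species, $R_{AA}=0.2$ then implies $I_{AA}(z_T=0.4)\ge0.43$ for every collision spectrum with $\eta\le1.3$, including one of Rutherford form. The measured value is $0.25\pm0.06$. A solvable example shows that linear pathlength dependence alone does not imply such a conflict.
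\end{abstract}

\maketitle

\section{Introduction}

Perturbative calculations attribute a sizeable part of the energy loss of a hard parton to elastic collisions \cite{Wicks,Qin}. Such collisions are incoherent, so their effect in a constant medium is linear in pathlength. Renk \cite{Renk} tuned three Gaussian models with this property to the nuclear suppression factor $R_{AA}$. All three exceeded the away-side yield measured by STAR \cite{STAR} by more than a factor of two. He inferred an elastic fraction below 0.32, and argued that the failure is common to linear models whatever their loss distribution.

Later Monte-Carlo studies put the elastic fraction near 10\% \cite{Auvinen,RenkDE,Systematics}, and also found that the choice of medium changes pathlength-dependent observables by factors of about two \cite{Systematics}. More recently, effective pathlength exponents have been fitted to single-hadron data \cite{Arleo,Majeed}. Each of these analyses uses chosen forms for the energy loss and the medium.

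There are reasons to think that these choices matter. Drees, Feng and Jia \cite{Drees} found that pure absorption with linear pathlength dependence gives an away-side suppression $I_{AA}$ similar to $R_{AA}$, which is what STAR sees. For finite losses, the harder away-side spectrum raises $I_{AA}$ \cite{JHL}. Fluctuations of the energy loss are also known to be central to the dijet asymmetry \cite{Milhano}.

In this paper we ask what can be proved for the whole class of linear models. We first show that the collision spectrum enters the pair suppression through a single number. We then derive the optimal lower bound on that suppression, and a sum rule for the one geometrical quantity on which the bound depends. To our knowledge neither result has been given before. Finally, we convert the bound into one on $I_{AA}$ and compare it with the data. All model numbers come from the closed expressions given below.

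\section{Modelling Incoherent Energy Loss}

Two partons, labelled $+$ and $-$, are produced back to back with equal transverse momentum $k$ and spectrum $d\sigma/dk\propto k^{-N-1}$. At RHIC, $N\approx6$. They travel on straight lines, keep fractions $\zeta_\pm\in[0,1]$ of their momenta, and fragment in vacuum with scale-independent fragmentation functions. We consider one parton species and return to colour factors in Sec.~\ref{S-disc}.

By a configuration we mean a medium, a vertex and a direction. In a given configuration, $\zeta_+$ and $\zeta_-$ are independent of each other and of $k$. A bar denotes the average at fixed configuration, and $\langle\dots\rangle$ the full average. Since the direction is isotropic, the full average is symmetric under $+\leftrightarrow-$.

Rescaling $k$ gives
\begin{equation}
R\equiv R_{AA}=\langle\zeta_+^N\rangle,\qquad
J=\langle(\zeta_+\zeta_-)^{N/2}\rangle .
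\label{E-RJ}
\end{equation}
Here $J$ is the nuclear modification factor of back-to-back hadron pairs at fixed $\sqrt{p_{T1}p_{T2}}$. Like $R$, it is independent of the fragmentation function. Its relation to $I_{AA}$ is derived in Sec.~\ref{S-b2b}. The use of such moments follows Ref.~\cite{BDMS}.

We define attenuations $W_\pm$ by $\overline{\zeta_\pm^N}=e^{-W_\pm}$ and write
\begin{equation}
Z=e^{-(W_++W_-)/2},\quad w=\frac{W_--W_+}{2},\quad V=\langle w^2\rangle .
\end{equation}
Let $\eta$ be the smallest number for which
\begin{equation}
\overline{\zeta^{N/2}}\ \ge\ \left(\overline{\zeta^N}\right)^{\eta/2}
\label{E-eta}
\end{equation}
on every path. The Cauchy--Schwarz inequality gives $\eta\ge1$, and $\zeta\le1$ gives $\eta\le2$. From the exchange symmetry, the independence of the two losses and $W_\pm\ge0$, respectively,
\begin{equation}
R=\langle Z\cosh w\rangle,\quad J\ge\langle Z^\eta\rangle,\quad 0\le Z\le e^{-|w|}.
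\label{E-three}
\end{equation}
These relations hold for any loss mechanism and any medium, with or without flow and event-by-event fluctuations.

We now specify the linear class. Collisions occur independently, and each removes a fraction $\delta$ of the momentum with an arbitrary cross section $d\sigma_{el}(\delta)$. Let $\kappa_\pm$ be the line integrals of the density of scatterers, including the flow factor of Ref.~\cite{Renk}. The Poisson sum over collisions gives
\begin{equation}
\overline{\zeta_\pm^m}=e^{-\kappa_\pm\Phi(m)},\quad
\Phi(m)=\int d\sigma_{el}\left[1-(1-\delta)^m\right].
\end{equation}
Hence $W_\pm=\Phi(N)\kappa_\pm$, and $J=\langle Z^\eta\rangle$ holds with equality for
\begin{equation}
\eta=\frac{2\Phi(N/2)}{\Phi(N)} .
\label{E-etaPhi}
\end{equation}

In a given medium, $R$ fixes $\Phi(N)$ and with it $Z$ and $w$. All remaining freedom in $d\sigma_{el}$ affects $J$ only through $\eta$, and $J$ decreases with $\eta$. The limit $\eta\to1$ is a continuous drag, while $\eta=2$ is absorption in a single collision.

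Ref.~\cite{Renk} takes the absolute loss $\Delta E$, rather than the fractional loss, to be independent of $k$. For an exponential spectrum $e^{-k/k_0}$ that case is obtained by setting $\zeta^N=e^{-\Delta E/k_0}$, with Eq.~(\ref{E-RJ}) as the definition of $J$.

\section{A Bound on Pair Suppression}

Let $0<R\le1/2$, $1<\eta\le2$ and $V>0$. We show that
\begin{equation}
\frac JR\ \ge\ F(R,\eta,V)=\frac1R\min_{\omega\ge\omega_1}T(\omega),
\label{E-bound}
\end{equation}
where
\begin{gather}
T(\omega)=\nu\,e^{-\eta\omega}+(1-\nu)Z_0^\eta,\qquad \nu=\frac{V}{\omega^2},\nonumber\\
Z_0=\frac{R-\nu\psi(\omega)}{1-\nu},\qquad \psi(\omega)=\frac{1+e^{-2\omega}}2 ,
\end{gather}
and $\omega_1$ is the unique solution of $\nu\psi=R$. The proof uses the tangent construction familiar from moment problems \cite{Karlin}.

\emph{The minimum.} Since $\psi>1/2\ge R$, we have $\nu<1$ and $0\le Z_0\le R$ for $\omega\ge\omega_1$. At $\omega_1$ the first term of $T$ has negative slope. The second has zero slope there, because $Z_0=0$ and $\eta>1$. For large $\omega$,
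\begin{displaymath}
T=R^\eta-\nu R^{\eta-1}\left[\eta/2-(\eta-1)R\right]+o(\nu),
\end{displaymath}
which approaches its limit from below. The minimum is therefore a stationary point with $0<Z_0<1$. From here on $\omega$, $\nu$ and $Z_0$ take their values at this point. Define
\begin{gather*}
\lambda=\eta Z_0^{\eta-1}<\eta,\qquad h_0=\lambda Z_0-Z_0^\eta,\\
g(w)=\lambda\psi(w)-e^{-\eta w}.
\end{gather*}
Then $T=\lambda R-\nu g(\omega)-(1-\nu)h_0$. We differentiate at fixed $\lambda$. The variation of $Z_0$ drops out, and $T'=0$ becomes
\begin{equation}
g(\omega)=h_0+\mu\omega^2,\qquad \mu=\frac{g'(\omega)}{2\omega}.
\label{E-tangent}
\end{equation}
Here $\mu>0$, because $g'(w)=\eta e^{-\eta w}-\lambda e^{-2w}>0$.

\emph{A pointwise inequality.} For $w\ge0$,
\begin{displaymath}
wg''-g'=\lambda(1+2w)e^{-2w}-\eta(1+\eta w)e^{-\eta w}<0,
\end{displaymath}
since $\lambda<\eta\le2$ and $(1+s)e^{-s}$ decreases with $s$. Thus $g$ is concave as a function of $w^2$. By Eq.~(\ref{E-tangent}), $h_0+\mu w^2$ is a tangent to it, so $g(w)\le h_0+\mu w^2$ for all $w\ge0$.

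Now consider
\begin{displaymath}
h(w)=\max_{0\le Z\le e^{-w}}\left(\lambda Z\cosh w-Z^\eta\right).
\end{displaymath}
The unconstrained maximum lies at $Z_0(\cosh w)^{1/(\eta-1)}$, which increases with $w$ and meets $e^{-w}$ at a single point $w_c$. For $w\ge w_c$ we have $h=g$. For $w\le w_c$ we have $h=h_0(\cosh w)^{\eta/(\eta-1)}$. This is convex in $w^2$ and does not exceed $h_0+\mu w^2$ at $w=0$ or at $w=w_c$, so it does not do so in between. Therefore every allowed pair $(Z,w)$ satisfies
\begin{equation}
Z^\eta\ \ge\ \lambda Z\cosh w-h_0-\mu w^2 .
\end{equation}
Averaging with Eq.~(\ref{E-three}) gives $J\ge\lambda R-h_0-\mu V=T(\omega)$, which proves Eq.~(\ref{E-bound}).

Because $\mu>0$ and $Z\le1$, the bound stays valid when $V$ and $\eta$ are replaced by upper estimates. Its limiting forms are $F=R^{\eta-1}$ for $V\to0$ and $F=1/\cosh\omega_1$ for $\eta\to1$. Table~\ref{T-F} lists some values.

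\emph{Sharpness.} Suppose that in a fraction $\nu$ of configurations one parton has $W=0$ and the other $W=2\omega$, and that in the rest $W_\pm=-\ln Z_0$. This ensemble has the prescribed $R$ and $V$, and $\langle Z^\eta\rangle=T(\omega)$. It is realised by vertices at the centres of widely separated half rings and full rings of matter. Collisions with one fixed $\delta$ give any $\eta\in(1,2]$. Equality in Eq.~(\ref{E-bound}) is thus reached within the linear class.

\begin{table}
\begin{tabular}{ccccc}
\hline
$\eta$ & $V=0$ & $V=0.264$ & $V=0.5$ & $V=\pi^2/12$\\
\hline\hline
1.0 & 1.00 & 0.70 & 0.56 & 0.43\\
1.2 & 0.72 & 0.54 & 0.42 & 0.31\\
1.3 & 0.61 & 0.45 & 0.35 & 0.26\\
1.4 & 0.52 & 0.38 & 0.30 & 0.21\\
1.5 & 0.44 & 0.32 & 0.25 & 0.18\\
2.0 & 0.20 & 0.13 & 0.09 & 0.06\\
\hline
\end{tabular}
\caption{\label{T-F}The lower bound $F$ on $J/R$ for $R_{AA}=0.2$, rounded down.}
\end{table}

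\section{Determining the Range of $\eta$ and $V$}

\subsection{The hardness index}

By Eq.~(\ref{E-etaPhi}), $\eta$ is the mean of $2/[1+(1-\delta)^{N/2}]$ with weight $[1-(1-\delta)^N]\,d\sigma_{el}$. For $N=6$, any spectrum confined to $\delta\le0.18$ therefore has $\eta\le1.3$.

A hard tail need not change this. For the Rutherford form $d\sigma_{el}\propto d\delta/\delta^2$ on $\delta_0<\delta<1/2$,
\begin{align*}
\Phi(3)&\propto-3\ln(2\delta_0)-1.375+3\delta_0-\delta_0^2/2,\\
\Phi(6)&\propto-6\ln(2\delta_0)-5.5375+15\delta_0-10\delta_0^2+\dots
\end{align*}
At $\delta_0=0.06$, a minimum transfer of 0.7 GeV for a 12 GeV parton, these equal 5.16 and 8.05, so $\eta=1.28$. Adding softer collisions, with any form of screening, lowers $\eta$. We take $\eta\le1.3$ as our reference range.

\subsection{A sum rule for the asymmetry}

Consider a Bjorken expansion without transverse flow, in which energy loss begins at $\tau_0$. In the linear class $dW=q(x,y)\,d\tau/\tau$, where the dimensionless profile $q$ is proportional to the transverse density. We assume only that $q$ is bounded and integrable. For a pair moving along $x$,
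\begin{equation}
W_\pm=\int_{\tau_0}^\infty\frac{dt}{t}\,q(x\pm t,y),
\end{equation}
and therefore
\begin{equation}
w=\frac12\int_{|t|>\tau_0}\frac{dt}{t}\,q(x-t,y).
\label{E-w}
\end{equation}
As $\tau_0\to0$ each $W_\pm$ diverges, but $w$ tends to $(\pi/2)Hq$, where $H$ is the Hilbert transform in $x$.

The function $q+iHq$ contains only non-negative wave numbers, and so does its cube. The Fourier transform of the cube is continuous and vanishes for negative wave numbers, so it vanishes at zero. The real part of $\int dx\,(q+iHq)^3=0$ is the classical identity \cite{Cotlar}
\begin{equation}
\int dx\,q\,(Hq)^2=\frac13\int dx\,q^3 .
\label{E-cotlar}
\end{equation}
If the vertex density $P$ is proportional to $q$, as for a medium that scales with binary collisions, we obtain for $\tau_0\to0$
\begin{equation}
V=\frac{\pi^2}{12}\,q_{rms}^2,\qquad q_{rms}^2=\frac{\int d^2r\,q^3}{\int d^2r\,q}.
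\label{E-sumrule}
\end{equation}
The size, eccentricity and lumpiness of the medium do not appear. This makes exact the observation of Ref.~\cite{Renk} that elastic loss is insensitive to the longer away-side path.

For quadratic pathlength dependence, by contrast, the factor $1/t$ is absent. Then $w$ is uniformly distributed along each line, and $V=\langle(W_++W_-)^2\rangle/12$. At fixed density this grows with the square of the system size.

The sum rule extends to an inequality for finite $\tau_0$ and general $P$. The cutoff in Eq.~(\ref{E-w}) multiplies wave number $p$ by $(2/\pi)\int_{\tau_0|p|}^\infty ds\,\sin s/s$. This factor is the Fourier transform of
\begin{displaymath}
K(x)=\frac1{\pi^2x}\ln\left|\frac{x+\tau_0}{x-\tau_0}\right| ,
\end{displaymath}
as one checks by differentiating in $p$ (cf.\ Ref.~\cite{Laeng}). Hence $w=(\pi/2)H\tilde q$ exactly, with $\tilde q=K*q$. Since $K$ is non-negative and has unit integral, $\int\tilde q^3\le\int q^3$. If $P\le c\,\tilde q/\int d^2r\,q$ for every direction, Eq.~(\ref{E-cotlar}) applied to $\tilde q$ gives
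\begin{equation}
V\le c\,\frac{\pi^2}{12}\,q_{rms}^2 .
\label{E-Vgeneral}
\end{equation}
This holds event by event.

If $q$ is even in $x$ and does not increase with $|x|$, there is a simpler statement. The difference $q(x-t,y)-q(x+t,y)$ then has one sign for all $t>0$, so the cutoff can only reduce $|w|$:
\begin{equation}
|w|\le\frac\pi2\,|Hq| .
\label{E-mono}
\end{equation}

\subsection{The limit imposed by $R_{AA}$}
\label{S-glauber}

To limit the size of $q$ we need a definite geometry. We take a central collision of hard spheres, with the nuclear radius as the unit of length. Vertices follow binary collisions and the medium follows participants:
\begin{equation}
P=\frac2\pi f^2,\qquad q=Mf,\qquad f=\sqrt{1-x^2-y^2}.
\end{equation}
We set $\tau_0=1/40$. For a radius of 6.8 fm this is 0.17 fm/$c$, the starting time of the hydrodynamical model \cite{Hydro} used for the correlations in Ref.~\cite{Renk}.

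On a chord of half length $\ell=\sqrt{1-y^2}$ we have $f=\sqrt{\ell^2-x^2}$ and $Hf=x$. Since $\langle x^2\rangle=1/6$, Eq.~(\ref{E-mono}) gives
\begin{equation}
V\le\pi^2M^2/24 .
\label{E-VM}
\end{equation}

Next we bound $R$ from above. Elementary integration yields
\begin{align*}
\frac{W_+}M&=A-\int_0^{\tau_0}\frac{dt}t\left[f(x+t,y)-f(x,y)\right],\\
A&=f\left[\ln\frac{2f^2}{\ell\tau_0}-1\right]+x\arcsin\frac x\ell-\frac{\pi x}2 .
\end{align*}
The integral is negative for $x>0$. For $x<0$ it is at most $\tau_0|x|/f$, because $f(x+t,y)\le f+|x|t/f$. Using $e^{-W_+}\le1$ and $1-e^{-s}\le s$, we find
\begin{displaymath}
e^{-W_+}\le e^{-MA}+M\tau_0\,\theta(-x)\,|x|/f .
\end{displaymath}
As $\langle|x|/f\rangle=1/2$, the last term averages to $M\tau_0/4$.

In $A$ we use $\ell\le1$, $x\arcsin(x/\ell)\ge x^2$ and the tangent inequality $f\ln f\ge f\ln(2/3)+f-2/3$. This gives
\begin{displaymath}
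A\ge\Lambda f-\frac43+x^2-\frac{\pi x}2,\qquad\Lambda=1+\ln\frac8{9\tau_0}.
\end{displaymath}
Averaging over the sign of $x$ produces the factor $e^{-Mx^2}\cosh(\pi Mx/2)$. It is at most one for $M\le8/\pi^2$, since $\cosh s\le e^{s^2/2}$. The variable $f$ is distributed as $4f^3df$, so for such $M$
\begin{equation}
R\le e^{4M/3}\int_0^1df\,4f^3e^{-M\Lambda f}+\frac{M\tau_0}4 .
\end{equation}
At $M=0.8$ we have $M\Lambda=3.657$, and the right-hand side is $2.906\times0.06667+0.005=0.199$.

Since $R$ decreases with $M$, the observed value $R_{AA}=0.2$ \cite{PHENIXR} requires $M<0.8$. By Eq.~(\ref{E-VM}),
\begin{equation}
V<0.264
\label{E-Vmax}
\end{equation}
for every collision spectrum. An earlier onset lowers $R$ at fixed $M$, so the same limit holds for all $\tau_0\le0.17$ fm/$c$.

\section{Away-Side Yields}
\label{S-b2b}

Experiments measure the away-side yield per trigger as a function of $z_T=p_T^{assoc}/p_T^{trig}$. Energy loss weights each trigger by $\zeta_+^N$ and multiplies $z_T$ by $e^{-u}$, where $u=\ln(\zeta_+/\zeta_-)$. For a given $z_T$ bin, let $Y(u)$ be the vacuum yield in that bin rescaled by $e^u$, normalised to $Y(0)=1$. Then $R\,I_{AA}=\langle\zeta_+^NY(u)\rangle$. Symmetrising in the two partons,
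\begin{align}
R\,I_{AA}&=\langle(\zeta_+\zeta_-)^{N/2}\,G(u)\rangle,\nonumber\\
R&=\langle(\zeta_+\zeta_-)^{N/2}\cosh(Nu/2)\rangle,
\end{align}
with $G(u)=[e^{Nu/2}Y(u)+e^{-Nu/2}Y(-u)]/2$. Absorbed partons are included as the limit $\zeta\to0$.

Let $B\ge0$ be a constant such that
\begin{equation}
G(u)\ge1-B\left[\cosh(Nu/2)-1\right]
\label{E-B}
\end{equation}
for all $u$. It depends on the vacuum distribution only. Then $R\,I_{AA}\ge(1+B)J-BR$, and Eq.~(\ref{E-bound}) gives
\begin{equation}
I_{AA}\ \ge\ (1+B)\,F(R_{AA},\eta,V)-B .
\label{E-main}
\end{equation}
The same result holds for absolute losses with an exponential spectrum. There $Y$ is the vacuum yield when the recoil parton is softer than the trigger parton by $\Delta E_--\Delta E_+$.

For the vacuum distribution we use $dN/dz_T\propto(1+z_T)^{-(N+2)}$, which PHENIX derived for balanced partons and exponential fragmentation \cite{PHENIXxE}. For $N=6$ and a narrow bin at $z_T=0.4$,
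\begin{displaymath}
G(u)=\frac12\sum_\pm\left[\cosh\frac u2\pm\frac37\sinh\frac u2\right]^{-8}.
\end{displaymath}
We verify Eq.~(\ref{E-B}) with $B=0.05$ in three ranges.
\begin{itemize}
\item For $|u|\le0.6$, put $s=\tanh^2(u/2)<0.085$. Expanding in $s$ gives $G\ge(1-4s)(1+6.6s)\ge1$.
\item For $0.6\le|u|\le1.25$, the smaller bracket is convex in $|u|$ and equals 0.9148 and 0.9161 at the two ends. It thus stays below $2^{-1/8}=0.9170$, and again $G\ge1$.
\item For $|u|\ge1.25$ we have $\cosh3u-1>20$, so the right-hand side of Eq.~(\ref{E-B}) is negative.
\end{itemize}

For $R=0.2$, $\eta=1.3$ and $V=0.264$, the minimum in Eq.~(\ref{E-bound}) lies at $\omega=1.15$, with $\nu=0.200$, $Z_0=0.113$ and $F=0.458$. In the medium of Sec.~\ref{S-glauber}, every linear model with $R_{AA}=0.2$ therefore obeys
\begin{equation}
I_{AA}(z_T=0.4)\ \ge\ 0.43\qquad\text{if }\eta\le1.3 .
\label{E-result}
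\end{equation}
The bound rises to 0.51 for $\eta\le1.2$ and to 0.69 for a continuous drag. In the 0--5\% most central Au--Au collisions STAR finds $0.25\pm0.06$, approximately independent of $z_T$ for $z_T>0.4$ \cite{STAR}. Equation~(\ref{E-result}) exceeds this by three times the quoted error.

The inequality can also be read without assuming a geometry. To reach $I_{AA}\le0.37$, within two quoted errors of the data, any model with $\eta\le1.3$ needs $F\le0.40$ and hence $V>0.39$. For a linear model in a Bjorken medium, Eq.~(\ref{E-Vgeneral}) then requires $q_{rms}>0.68/\sqrt c$. Since $1-(1-\delta)^N\le N\delta$, we have $q\le N\tau(dE/dx)/E$. For $c=1$ and a 12 GeV parton, the r.m.s.\ value of $\tau\,dE/dx$ must exceed 1.3 GeV, however large or irregular the medium is.

Finally, we show that linear pathlength dependence does not by itself imply an excess over the data. Take a uniform disc of unit radius with uniform vertices, $q=1$ and $\tau_0=0.08$. A parton with distance $L$ to the edge has $e^{-W}=\min(1,\tau_0/L)$, and $L$ has density $(2/\pi)\sqrt{1-L^2/4}$. Thus
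\begin{displaymath}
R=\frac{2\tau_0}\pi\ln\frac4{\tau_0}+O(\tau_0^3)=0.199 .
\end{displaymath}

Let each collision absorb the parton, which is also the limit of large energy shift in the model of Ref.~\cite{Renk}. Surviving pairs have $u=0$, so $I_{AA}=J/R$ at all $z_T$. On a chord of length $D\ge2\tau_0$,
\begin{align*}
\int dx\,e^{-W_+-W_-}&=2\tau_0\ln\frac D{D-\tau_0}+\frac{2\tau_0^2}D\ln\frac{D-\tau_0}{\tau_0}\\
&\le\frac{2\tau_0^2}D\ln\frac{eD}{\tau_0}.
\end{align*}
We integrate the last expression with $dy/\pi$ over all chords; its integral over those with $D<2\tau_0$ is positive. The true contribution of these short chords is below $4\tau_0^3/\pi$. Hence $J\le\tau_0^2\ln(e/\tau_0)+4\tau_0^3/\pi<0.0233$, and $I_{AA}<0.12$.

In the same disc, Eqs.~(\ref{E-sumrule}) and (\ref{E-mono}) give $V\le\pi^2/12$. For sufficiently soft collisions Eq.~(\ref{E-main}) then gives $I_{AA}(0.4)\ge0.40$. Interpolating linearly between the two cross sections keeps $\Phi(N)$ fixed and changes $I_{AA}$ continuously. With the medium, the pathlength dependence and $R_{AA}$ all unchanged, $I_{AA}(0.4)$ thus takes every value from 0.12 to 0.40, including the measured one.

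\section{Discussion}

The results hold at three levels of generality. Equations~(\ref{E-bound}) and (\ref{E-main}) apply to any medium and any loss distribution within the leading-parton framework. The sum rule (\ref{E-sumrule}) and its extension (\ref{E-Vgeneral}) apply to any transverse profile, but need a Bjorken expansion and a collision rate proportional to the density. The number in Eq.~(\ref{E-result}) needs in addition the geometry of Sec.~\ref{S-glauber} and the stated vacuum distribution.

Transverse flow, a diffuse edge, a later onset, or a rate that scales as the square of the temperature would all change $V$. We have not bounded these changes, so Eq.~(\ref{E-result}) is not a statement about full hydrodynamical media. For any such medium, however, $V$ follows from line integrals once $R_{AA}$ is fitted. Equation~(\ref{E-main}) then tests all collision spectra together, with no dihadron simulation.

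Colour factors can be included in Eq.~(\ref{E-bound}) by making the two parton species part of the configuration. Then $V$ contains the quark--gluon mismatch, and $R$ must be evaluated with the species weights of the pair sample. Both effects can weaken the bound. Our numbers omit them, as well as intrinsic transverse momentum, nuclear parton distributions and the error on $R_{AA}$. The comparison with STAR is therefore not a full statistical exclusion. PHENIX also reports $I_{AA}$ above $R_{AA}$ in a wider centrality bin \cite{PHENIXI}.

We do not obtain a smaller numerical limit on the elastic fraction than Refs.~\cite{Renk,Auvinen,RenkDE}. The disc example shows that the magnitudes of $R_{AA}$ and $I_{AA}$ give no such limit without assumptions about the collision spectrum or the medium, since a purely linear model reproduces both. Limits from the reaction-plane dependence are not affected by this remark.

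What the two magnitudes do constrain, for any medium, is the pair $(\eta,V)$. Strong away-side suppression requires either collisions that are close to absorptive or a large difference between the two attenuations. This accommodates both the excess found for finite energy shifts in Ref.~\cite{Renk} and its absence for pure absorption in Ref.~\cite{Drees}. A measurement of the pair yield at fixed $\sqrt{p_{T1}p_{T2}}$ would give $J$ directly and test Eq.~(\ref{E-bound}) independently of the shape of the fragmentation function.

\end{document}
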